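\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Counting zeros beyond Nehari's bound]{Counting zeros of solutions of linear differential equations beyond Nehari's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the zeros of a solution of $f''+Af=0$ can accumulate in the unit disc when
$|A(z)|(1-|z|^2)^2\le 1+\e(|z|)$ and $\e$ is non-increasing. The maximal number of zeros in $|z|\le r$ is of order $1/(1-\sigma(r))$, where $\sigma(r)$ is the conjugate point preceding $r$ for the real majorant equation. This holds up to constant factors for regular $\e$, and up to a power of $\log\frac{e}{1-r}$ in general.

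The bound on $A$ is shown to force the Blaschke condition if and only if
\[
\int_0^1\exp\bigg(-\frac{2\pi}{\sqrt{\e(r)}}\bigg)\frac{dr}{1-r}<\infty .
\]
The same integral decides whether the corresponding bound on the Schwarzian derivative forces bounded characteristic, or allows non-tangential limits to fail almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be analytic in the unit disc $\D$. By a theorem of Z.~Nehari \cite{N49}, no non-trivial solution of
\begin{equation}\label{eq:de}
f''+Af=0
\end{equation}
has two zeros if $|A(z)|(1-|z|^2)^2\le 1$ in $\D$. A quotient $W$ of two linearly independent solutions has Schwarzian derivative
\[
\mathcal S_W=\left(\frac{W''}{W'}\right)'-\frac12\left(\frac{W''}{W'}\right)^2=2A,
\]
so this is also a criterion for univalence. Any constant larger than one allows infinitely many zeros \cite{Hi}, although B.~Schwarz \cite{S} proved that they remain hyperbolically separated. J.~Gr\"ohn \cite{G19} showed that boundedness of $|A(z)|(1-|z|^2)^2$ does not even imply the Blaschke condition for the zeros.

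The passage from one zero to a non-Blaschke sequence of zeros therefore takes place within the scale of conditions
\begin{equation}\label{eq:bound}
|A(z)|(1-|z|^2)^2\le 1+\e(|z|),\quad z\in\D .
\end{equation}
Throughout the paper, $\e\colon[0,1)\to(0,\infty)$ is continuous and non-increasing. This is the monotonicity assumption of Nehari's general criterion \cite{N54}. The real counterpart of \eqref{eq:bound} is the majorant equation
\begin{equation}\label{eq:real}
Y''+\frac{1+\e(x)}{(1-x^2)^2}\,Y=0,\quad 0\le x<1,
\end{equation}
which is called oscillatory if its solutions have infinitely many zeros.

M.~Chuaqui and D.~Stowe \cite[p.~561]{CS} raised three questions about a radial majorant of $|A|$: when does it make the number of zeros finite, how many zeros does it allow, and how do the answers compare with those for real equations? They found that \eqref{eq:de} may have a solution with infinitely many zeros even though \eqref{eq:real} is non-oscillatory. For $\e(r)=C(1-r)$, Gr\"ohn and J.~R\"atty\"a \cite{GR} proved that the zeros satisfy $\sum(1-|z_n|)^{1/2}<\infty$, so that $O((1-r)^{-1/2})$ of them lie in $|z|\le r$; see also \cite{HV}. Separation of zeros under general majorants is studied in \cite{CGHR}.

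Our first aim is to answer the second and third questions for the majorants \eqref{eq:bound}. The real equation does govern the complex one, but through the spacing of its zeros rather than their number. Our second aim is to find exactly when \eqref{eq:bound} forces the Blaschke condition, and when it forces $W$ to have boundary values. The question of finiteness is not considered here.

\section{Results}

\subsection{Number of zeros of solutions}

Let $n(r,f)$ be the number of zeros of $f$ in $|z|\le r$. For $0\le r<1$, take a non-trivial solution of \eqref{eq:real} which vanishes at $r$, and let $\sigma(r)$ be its largest zero in $[0,r)$. If there is none, set $\sigma(r)=0$. We call $\e$ \emph{regular} if
\begin{equation}\label{eq:reg}
\sup_{0\le r<1}\frac{\e(\sigma(r))}{\e(r)}<\infty .
\end{equation}

\begin{theorem}\label{thm:main}
There are absolute constants $0<c,\kappa<\infty$ with the following properties.

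If $A$ satisfies \eqref{eq:bound}, then every non-trivial solution $f$ of \eqref{eq:de} satisfies
\begin{equation}\label{eq:upper}
n(r,f)\le\frac{C}{1-\sigma(r)}\left(\log\frac{e}{1-r}\right)^{\kappa},\quad 0\le r<1,
\end{equation}
where $C$ depends only on $\e(0)$. If $\e$ is regular, then
\begin{equation}\label{eq:upperreg}
n(r,f)\le\frac{C}{1-\sigma(r)},\quad 0\le r<1,
\end{equation}
where $C$ depends only on $\e$.

Conversely, if \eqref{eq:real} is oscillatory, then there are an analytic function $A$ satisfying \eqref{eq:bound} and a non-trivial solution $f$ of \eqref{eq:de} such that
\begin{equation}\label{eq:lower}
n(r,f)\ge\frac{c}{1-\sigma(r)}
\end{equation}
for all $r$ sufficiently close to $1$.
\end{theorem}

If \eqref{eq:real} is non-oscillatory, then $1/(1-\sigma)$ is bounded. Thus, for every $\e$, the largest exponent of convergence $\inf\{\alpha>0:\sum(1-|z_n|)^\alpha<\infty\}$ allowed by \eqref{eq:bound} is
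\[
\limsup_{r\to1^-}\frac{\log(1-\sigma(r))}{\log(1-r)} .
\]

The idea behind Theorem~\ref{thm:main} is that a zero of modulus $r$ has to be prepared along a radial segment from $\sigma(r)$ to $r$, on which $A$ is nearly extremal. The circle $|z|=\sigma(r)$ has room for about $1/(1-\sigma(r))$ such segments. For the upper bounds we show that the segments can seldom branch. For the lower bound we place one of them on each radius ending at a root of unity.

The function $\sigma$ is best computed in the variable $t=\log\frac{1+x}{1-x}$. The substitution $Y(x)=\sqrt{1-x^2}\,y(t)$ turns \eqref{eq:real} into
\begin{equation}\label{eq:y}
y''+p(t)y=0,\qquad p(t)=\tfrac14\,\e\big(\tanh\tfrac t2\big),\quad t\ge0 .
\end{equation}
We define $S(T)$ by $\sigma(\tanh\frac T2)=\tanh\frac{S(T)}2$. Then $1/(1-\sigma(r))\asymp e^{S(T)}$ for $r=\tanh\frac T2$, where $\asymp$ denotes equality up to bounded factors.

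\subsection{Accumulation points of zeros}

Non-oscillation of \eqref{eq:real} does not imply finite oscillation in the disc. The next result identifies what it does correspond to.

\begin{theorem}\label{thm:acc}
If \eqref{eq:real} is non-oscillatory and $A$ satisfies \eqref{eq:bound}, then every non-trivial solution $f$ of \eqref{eq:de} has $n(r,f)=O\big((\log\frac1{1-r})^\kappa\big)$. The accumulation points of its zeros can be covered by $O\big((\log\frac1\delta)^\kappa\big)$ arcs of length $\delta$ as $\delta\to0^+$, and hence form a set of Hausdorff dimension zero.

Conversely, if \eqref{eq:real} is oscillatory, then there is an analytic function $A$ satisfying \eqref{eq:bound} such that the zeros of a non-trivial solution of \eqref{eq:de} accumulate at every point of $\partial\D$.
\end{theorem}

The first part applies to $\e(r)=C(1-r)$, where it replaces the bound $O((1-r)^{-1/2})$ from \cite{GR} by a power of the logarithm.

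\subsection{The Blaschke condition and boundary values}

Equation \eqref{eq:de} is called Blaschke-oscillatory if the zeros of each non-trivial solution satisfy $\sum(1-|z_n|)<\infty$; see the survey \cite{H}. This is known to hold if $|A|^{1/2}$ is area integrable \cite{P82}, or if $|A(z)|^2(1-|z|^2)^3\,dm(z)$ is a Carleson measure \cite{G19,G25}. Neither condition follows from \eqref{eq:bound}, however small $\e$ is. The exact criterion in terms of $\e$ is
\begin{equation}\label{eq:test}
\int_0^1\exp\bigg(-\frac{2\pi}{\sqrt{\e(r)}}\bigg)\frac{dr}{1-r}<\infty .
\end{equation}
It also governs the locally univalent meromorphic functions $W$ in $\D$ for which
\begin{equation}\label{eq:schw}
|\mathcal S_W(z)|(1-|z|^2)^2\le2\big(1+\e(|z|)\big),\quad z\in\D .
\end{equation}
No regularity of $\e$ is needed.

\begin{theorem}\label{thm:blaschke}
If \eqref{eq:test} holds, then \eqref{eq:de} is Blaschke-oscillatory for every $A$ satisfying \eqref{eq:bound}. Moreover, every $W$ satisfying \eqref{eq:schw} has bounded Nevanlinna characteristic, and hence has non-tangential limits almost everywhere on $\partial\D$.

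Conversely, if \eqref{eq:test} fails, then there is an analytic function $A$ satisfying \eqref{eq:bound} for which \eqref{eq:de} is not Blaschke-oscillatory. Moreover, there is a function $W$ satisfying \eqref{eq:schw} which has non-tangential limits almost nowhere on $\partial\D$.
\end{theorem}

\subsection{Density of zeros in Schwarz's theorem}

Let $\varphi_a(z)=(a-z)/(1-\overline az)$. The upper uniform density \cite{Se} of a separated sequence $\{z_n\}\subset\D$ is
\[
D^+=\limsup_{r\to1^-}\left(\log\frac1{1-r}\right)^{-1}\sup_{a\in\D}\sum_{1/2<|\varphi_a(z_n)|<r}\log\frac1{|\varphi_a(z_n)|}.
\]
In \cite{G19}, the density of a zero-sequence is estimated in terms of the supremum of $|A(z)|(1-|z|^2)^2$. We obtain its exact order near Nehari's bound.

\begin{corollary}\label{cor:density}
Let $D^+(K)$ be the supremum of the upper uniform densities of the zero-sequences of non-trivial solutions of \eqref{eq:de}, taken over all $A$ with $|A(z)|(1-|z|^2)^2\le K$. Then, with absolute comparison constants,
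\[
D^+(K)\asymp\exp\left(-\frac{2\pi}{\sqrt{K-1}}\right),\quad 1<K\le2 .
\]
\end{corollary}

Packing disjoint discs around the zeros, with Schwarz's sharp separation constant, gives only half of this exponent.

\section{Examples}

In this section $\ell(r)=1+\log\frac{1+r}{1-r}$ and $0<b<\infty$. The first example concerns the borderline of oscillation for \eqref{eq:real}.

\begin{example}
Let $\e=b/\ell^2$. Then \eqref{eq:y} is an Euler equation, which is non-oscillatory for $b\le1$. For $b>1$ its solutions are multiples of
\[
\sqrt{1+t}\,\sin\big(\tfrac12\sqrt{b-1}\,\log(1+t)+\text{const}\big).
\]
Hence $1+S(T)=\alpha(1+T)$ for large $T$, where $\alpha=\exp(-2\pi/\sqrt{b-1})$, and $\e$ is regular. The maximal order of $n(r,f)$ is $(1-r)^{-\alpha}$. Every exponent $0<\alpha<1$ occurs in this way.
\end{example}

When $\e$ decays more slowly, it is enough to use the Sturm bounds
\[
\pi\,p(S(T))^{-1/2}\le T-S(T)\le\pi\,p(T)^{-1/2},
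\]
which hold whenever $S(T)>0$.

\begin{example}
Let $\e=b^2/\ell^{2\alpha}$ with $0\le\alpha\le1/2$, or let $\e=b^2/\log^2(1+\ell)$. In both cases $T-S(T)=\pi p(T)^{-1/2}+O(1)$, and $\e$ is regular. The maximal orders of $n(r,f)$ are, respectively,
\[
\frac1{1-r}\exp\left(-\frac{2\pi}{b}\Big(\log\frac1{1-r}\Big)^{\alpha}\right)
\quad\text{and}\quad
\frac1{1-r}\Big(\log\frac1{1-r}\Big)^{-2\pi/b}.
\]
In the second case \eqref{eq:test} holds if and only if $b<2\pi$. The borderline in Theorem~\ref{thm:blaschke} is thus at $\e(r)\sim4\pi^2\big(\log\log\frac1{1-r}\big)^{-2}$.
\end{example}

The last example shows that \eqref{eq:upperreg} needs some assumption on $\e$.

\begin{example}
Let $\e(r)=\sqrt{1-r}$. Then \eqref{eq:real} is non-oscillatory, so $1/(1-\sigma)$ is bounded. By \cite[Theorem~5]{CS}, condition \eqref{eq:bound} nevertheless allows a solution with infinitely many zeros. We do not know the best value of $\kappa$ in \eqref{eq:upper}.
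\end{example}

\section{Auxiliary results}

From now on, $C$ denotes an absolute constant which may change from line to line. Let $\varrho$ be the hyperbolic distance with length element $2|dz|/(1-|z|^2)$. We write $[t,\theta]=\tanh(t/2)e^{i\theta}$, and call $t$ the \emph{depth} of this point. The depth is the distance from the origin, and $e^{-t}\le1-|[t,\theta]|\le2e^{-t}$.

\subsection{The real equation}

Let $T>0$ and $S=S(T)$. Let $y_T$ be the solution of \eqref{eq:y} with $y_T(T)=0$ and $y_T'(T)=-1$. It is positive and concave on $(S,T)$, so
\begin{equation}\label{eq:concave}
-\frac1{T-t}\le\frac{y_T'(t)}{y_T(t)}\le\frac1{t-S},\quad S<t<T .
\end{equation}
Since $p\ge p(t)$ on $(S,t)$, the Sturm comparison theorem gives
\begin{equation}\label{eq:psmall}
p(t)\le\frac{\pi^2}{(t-S)^2},\quad S<t\le T .
\end{equation}
By the Sturm separation theorem, $S(T)$ is non-decreasing in $T$, and it is bounded if and only if \eqref{eq:y} is non-oscillatory.

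\subsection{Solutions along geodesics}

Let $f$ be a non-trivial solution of \eqref{eq:de}, and set
\[
\Theta(z)=|A(z)|(1-|z|^2)^2,\qquad v(z)=\frac{|f(z)|}{\sqrt{1-|z|^2}} .
\]
Each unit speed geodesic has the form $\gamma(x)=\varphi(\tanh\frac x2)$, where $\varphi$ is an automorphism of $\D$. The function $V=(f\circ\gamma)(2\gamma')^{-1/2}$ satisfies
\begin{equation}\label{eq:V}
V''+\tfrac14(Q-1)V=0,\qquad Q=4(A\circ\gamma)(\gamma')^2 .
\end{equation}
On the real line, $|V|=v\circ\gamma$ and $|Q|=\Theta\circ\gamma$. We have $|V|''\ge\Real(V''\overline V)/|V|$ off the zeros of $V$, and $|V|$ has a convex corner at each zero. Hence
\begin{equation}\label{eq:convex}
v''+\tfrac14(\Theta-1)v\ge0
\end{equation}
along every geodesic, in the sense of distributions. For $\Theta\le1$, this convexity and its extremal case are basic tools in \cite{GP,COP}. We use the following perturbed form.

\begin{lemma}\label{lem:convex}
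Suppose that $\Theta\le1+4/d^2$ on a geodesic segment parametrized by arc length $x\in[0,d]$. Then, on this segment,
\[
v(x)\le2v(0)+\frac{2x}{d}\,v(d)\qquad\text{and}\qquad v'(0^+)\le\frac{2v(d)}d .
\]
\end{lemma}

\begin{proof}
Since $v''+d^{-2}v\ge0$, comparison gives
\[
v(x)\le\frac{v(0)\sin(1-x/d)+v(d)\sin(x/d)}{\sin1},
\]
with equality at $x=0$. Both assertions follow.
\end{proof}

At the point $z=\gamma(x)$ we have $|V'|=\frac12|(1-|z|^2)f'(z)+\overline zf(z)|/\sqrt{1-|z|^2}$, whichever geodesic is used. Hence $U=(|V|^2+|V'|^2)^{1/2}$ is a well-defined, smooth and positive function on $\D$, and $v\le U$. Equation \eqref{eq:V} shows that
\begin{equation}\label{eq:U}
|\nabla\log U|\le1\quad\text{wherever }\Theta\le2,
\end{equation}
the gradient being hyperbolic. If $\Theta\le2$ on a geodesic segment $I$ of length one with endpoint $z$, then \eqref{eq:V} and Taylor's formula give
\begin{equation}\label{eq:Umax}
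U(z)\le4\max_Iv .
\end{equation}

We also need one geometric fact.

\begin{lemma}\label{lem:geo}
There is an absolute constant $C_0>0$ with the following property. Let $s\ge1$, $|\theta_1-\theta_2|=e^{-s}$ and $d_1,d_2\ge0$. Then the geodesic segment from $[s+d_1,\theta_1]$ to $[s+d_2,\theta_2]$ has length between $d_1+d_2-C_0$ and $d_1+d_2+1$. It passes within distance $C_0$ of $[s,\theta_1]$, and its points have depth at least $s-C_0$.
\end{lemma}

\begin{proof}
The circular arc from $[s,\theta_1]$ to $[s,\theta_2]$ has length $e^{-s}\sinh s\le1/2$, which gives the upper bound for the length. The lower bound follows from the law of cosines
\[
\cosh\varrho([t_1,\theta_1],[t_2,\theta_2])=\cosh(t_1-t_2)+2\sinh t_1\sinh t_2\sin^2\frac{\theta_1-\theta_2}2 .
\]
The remaining claims hold because, in the hyperbolic plane, the distance from a point $X$ to a segment $YZ$ differs from $\frac12(\varrho(X,Y)+\varrho(X,Z)-\varrho(Y,Z))$ by at most an absolute constant.
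\end{proof}

\section{Proof of Theorem~\ref{thm:main}: the upper bounds}

Assume \eqref{eq:bound}. Fix $T>0$, and write $S=S(T)$, $L=T-S$ and $N(T)=n(\tanh\frac T2,f)$. Let $v_\theta(t)=v([t,\theta])$.

It is useful to count, together with the zeros, the points at which $v$ falls steeply. We call $[t,\theta]$, $t>0$, a \emph{$T$-sink}, or simply a sink, if either
\[
v_\theta(t)=0\ \text{ and }\ t\le T,
\]
or
\[
v_\theta(t)>0,\quad v_\theta'(t)\le-\tfrac14v_\theta(t)\ \text{ and }\ t\le T-4 .
\]

\begin{lemma}\label{lem:back}
If $[t_1,\theta]$ is a sink with $t_1>S$, then $v_\theta(t)/(t-S)$ is non-increasing on $(S,t_1]$.
\end{lemma}

\begin{proof}
By \eqref{eq:convex}, the function $H=v_\theta'y_T-v_\theta y_T'$ is non-decreasing on $(S,T)$. We have $H(t_1^-)\le0$. This is clear if $v_\theta(t_1)=0$, and otherwise it follows from \eqref{eq:concave} because $T-t_1\ge4$. Hence $v_\theta/y_T$ is non-increasing on $(S,t_1)$. So is $y_T(t)/(t-S)$, again by \eqref{eq:concave}.
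\end{proof}

\subsection{Branching}

For points $P_i=[t_i,\theta_i]$, let $|\theta_1-\theta_2|$ denote the angular distance, and define the \emph{branching depth}
\[
s(P_1,P_2)=\log\frac1{|\theta_1-\theta_2|}\in(-\infty,\infty].
\]
Put $D=321e^{C_0}$ and $c_0=1/(21D)$. We say that $P_1$ and $P_2$ are \emph{branched} if $\min\{t_1,t_2\}\ge s(P_1,P_2)+D$.

\begin{lemma}\label{lem:branch}
There is an absolute constant $M\ge1$ with the following properties. Let $P_1$ and $P_2$ be branched sinks such that $s=s(P_1,P_2)\ge S+M$. Then:
\begin{enumerate}
\item[\rm(i)] $\min\{t_1,t_2\}-s\ge c_0(s-S)$;
\item[\rm(ii)] $[s,\theta_1]$ is a sink;
\item[\rm(iii)] if a sink $P_3$ is branched with $P_1$ and $|\theta_3-\theta_1|\le\frac12|\theta_2-\theta_1|$, then $s(P_1,P_3)\ge s+D$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[\rm(iv)] any two distinct zeros of $f$ with depths in $[S+M,T]$ are branched.
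\end{enumerate}
\end{lemma}

\begin{proof}
We show that each assertion holds for all sufficiently large $M$. If $S+M\le s\le T$ and $\Lambda=s-S$, then \eqref{eq:psmall} and the monotonicity of $p$ give
\begin{equation}\label{eq:region}
\Theta\le1+\frac{16\pi^2}{\Lambda^2}\le2\quad\text{at all depths }t\ge s-\frac\Lambda2 .
\end{equation}
In this region, Lemma~\ref{lem:convex} applies to every segment of length at most $\Lambda/7$.

(i) Let $d_i=t_i-s$. We may assume that $D\le d_1\le d_2$. Suppose on the contrary that $d_1<c_0\Lambda$. Put
\[
d=\min\{d_2,Dd_1\},\quad P=[s+d,\theta_2],\quad O_i=[s,\theta_i],\quad U_0=U(O_1).
\]
Then $v(O_1)\le U_0$, and $v(O_2)\le2U_0$ by \eqref{eq:U}. Since $P_1$ is a sink, the second inequality of Lemma~\ref{lem:convex}, on the radial segment from $P_1$ to $O_1$, gives
\[
v(P_1)\le\frac{8v(O_1)}{d_1}\le\frac{8U_0}D .
\]
If $d=d_2$, then $v(P)\le16U_0/D$ in the same way. If $d=Dd_1$, then Lemma~\ref{lem:back} gives $v(P)\le2v(O_2)\le4U_0$. In both cases
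\[
\frac{d_1}d\,v(P)\le\frac{16U_0}D .
\]

By Lemma~\ref{lem:geo}, the segment $P_1P$ lies in the region \eqref{eq:region}, and its length is between $d$ and $3Dd_1<\Lambda/7$. It contains a point $O$ with $\varrho(O,O_1)\le C_0$. The unit subsegment which starts at $O$ towards $P_1$ stays within distance $2d_1$ of $P_1$. Lemma~\ref{lem:convex} shows that $v\le80U_0/D$ on this subsegment. By \eqref{eq:U} and \eqref{eq:Umax},
\[
U_0\le e^{C_0}U(O)\le\frac{320e^{C_0}}D\,U_0<U_0,
\]
which is absurd.

(ii) and (iii) Suppose that one of these fails for arbitrarily large $M$. We then have a sequence of counterexamples, in which $\e$, $A$, $f$ and $T$ may vary, with $\Lambda\to\infty$. After a rotation and a reflection, $\theta_1=0$ and $\theta_2=\delta=e^{-s}\to0$. For $\zeta=\xi+i\eta$ in the upper half-plane, put
\[
z=e^{i\delta\zeta},\qquad F(\zeta)=\lambda f(z)e^{-i\delta\zeta/2},
\]
where $\lambda>0$ is chosen so that $|F(i)|+|F'(i)|=1$. Then $F''+BF=0$ with $B=\delta^2/4-\delta^2z^2A(z)$, and $v(z)$ is a constant multiple of $|F(\zeta)|/\sqrt{\sinh\delta\eta}$. The depth of $z$ is
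\[
t=\log\coth\frac{\delta\eta}2=s+\log\frac2\eta+o(1).
\]
By \eqref{eq:region}, $4\eta^2|B|\le1+o(1)$ locally uniformly. Along a subsequence, $F$ therefore converges locally uniformly to a non-trivial solution $F_*$ of an equation whose coefficient satisfies $4\eta^2|B_*|\le1$. This is Nehari's bound in the half-plane. By \eqref{eq:convex}, $v_*=|F_*|/\sqrt\eta$ is convex along all geodesics.

Part (i) gives $t_i-s\to\infty$. Hence Lemma~\ref{lem:back} shows that $v_*(i\eta)$ and $v_*(1+i\eta)$ are non-decreasing in $\eta$. By convexity, $v_*$ is uniformly bounded on the geodesic segments from $i\eta$ to $1+i\eta$, $0<\eta\le1$. It is thus bounded, and hence constant, on the complete geodesic with endpoints $0$ and $1$. In the notation of \eqref{eq:V}, on this geodesic we have
\[
0=\tfrac12(|V|^2)''=|V'|^2+\tfrac14(1-\Real Q)|V|^2,\qquad |Q|\le1 .
\]
So $V$ is constant, which means that
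\begin{equation}\label{eq:rigid}
F_*(\zeta)^2=b\,\zeta(\zeta-1)\quad\text{for some }b\ne0 .
\end{equation}

In particular, $v_*(i\eta)=|b|^{1/2}(1+\eta^2)^{1/4}$. Therefore
\[
\frac{v_{\theta_1}'(s)}{v_{\theta_1}(s)}\longrightarrow-\eta\frac{d}{d\eta}\log v_*(i\eta)\Big|_{\eta=2}=-\frac25<-\frac14 .
\]
As $s\le T-D\le T-4$, assertion (ii) holds far out in the subsequence.

If (iii) fails along the sequence, then we may assume that $\theta_3/\delta\to\xi_3$, where $e^{-D}\le|\xi_3|\le1/2$. Part (i), applied to $P_1$ and $P_3$, gives $t_3-s\to\infty$. By Lemma~\ref{lem:back}, $v_*(\xi_3+i\eta)$ is bounded as $\eta\to0^+$. This contradicts \eqref{eq:rigid}.

(iv) Let $P_1\ne P_2$ be zeros with $S+M\le t_1\le t_2\le T$ which are not branched. The circular arc from $P_1$ to $P'=[t_1,\theta_2]$ has length at most $E=e^D$, so $v(P')\le e^EU(P_1)$. Put $K=5e^E$ and $P=[\min\{t_2,t_1+K\},\theta_2]$. If $M\ge7(K+E)$, then \eqref{eq:region} with $s=t_1$ shows that Lemma~\ref{lem:convex} applies to the segment $P_1P$.

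If $P=P_2$, then $v$ vanishes on this segment, which is impossible. Otherwise $\varrho(P_1,P)\ge K$, and $v(P)\le2v(P')$ by Lemma~\ref{lem:back}. At the zero $P_1$ we have $v'(0^+)=U(P_1)$. Hence $U(P_1)\le2v(P)/K\le\frac45U(P_1)$, which is impossible as well.
\end{proof}

Since branching creates a new sink, the preceding lemma can be iterated.

\begin{lemma}\label{lem:count}
Let $Z$ be a set of pairwise branched sinks whose arguments lie in an arc of length at most $e^{-S-M}$. For each $k\ge0$, these arguments can be covered by $2^k$ arcs of length at most $\exp(-S-(1+c_0)^kM)$. Consequently,
\[
\#Z\le2(1+L)^\kappa,\qquad\kappa=\frac{\log2}{\log(1+c_0)} .
\]
\end{lemma}

\begin{proof}
The arguments of two branched sinks differ by more than $e^{-T}$, so $Z$ is finite. Consider a subset of $Z$ with at least three points, whose arguments lie in an arc of length at most $e^{-s_0}$, where $s_0\ge S+M$. Let $P_1$ and $P_2$ have the extreme arguments, so that $s=s(P_1,P_2)\ge s_0$. Let $P_3$ be another point of the subset, and suppose, for instance, that $\theta_3$ is at least as close to $\theta_1$ as to $\theta_2$. Put $s'=s(P_1,P_3)$.

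By Lemma~\ref{lem:branch}(ii), applied to $P_1$ and $P_3$, the point $[s',\theta_1]$ is a sink. By (iii), it is branched with $P_2$. Applying (i) to this pair, we get $s'-s\ge c_0(s-S)$, and so
\[
s'-S\ge(1+c_0)(s_0-S).
\]
The arguments of the subset are therefore covered by two arcs of length at most $\exp(-S-(1+c_0)(s_0-S))$, one ending at $\theta_1$ and the other at $\theta_2$. Such a cover trivially exists for subsets with at most two points. The first assertion follows by induction.

For the second, take the least $k$ with $(1+c_0)^k\ge1+L$. Each of the $2^k$ arcs then contains at most one argument.
\end{proof}

\subsection{Counting}

Divide the circle into at most $Ce^S$ equal half-open arcs of length between $e^{-S-M}/2$ and $e^{-S-M}$. By Lemma~\ref{lem:count}, every set $Z$ of pairwise branched $T$-sinks satisfies
\begin{equation}\label{eq:sinks}
\#Z\le Ce^{S(T)}\big(1+T-S(T)\big)^\kappa .
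\end{equation}
By Lemma~\ref{lem:convex}, distinct zeros of $f$ are at distance at least $2/\sqrt{\e(0)}$. Comparing areas, we see that at most $C(1+\e(0))e^S$ zeros have depth less than $S+M$. The other zeros of depth at most $T$ are pairwise branched by Lemma~\ref{lem:branch}(iv). Hence
\begin{equation}\label{eq:N1}
N(T)\le Ce^S\big(1+\e(0)+(1+L)^\kappa\big),
\end{equation}
which proves \eqref{eq:upper}.

To remove the logarithm, put $T'=T-c_0L/4$ and $G=S(T)-S(T')\ge0$. We claim that
\begin{equation}\label{eq:N2}
N(T)\le Ce^S\big(1+\e(0)+(1+L+G)^{2\kappa}e^{-G}\big).
\end{equation}
By \eqref{eq:N1}, we may assume that $L\ge16/c_0$. Call an arc of the above division \emph{crowded} if it contains the arguments of two zeros with depths in $[S+M,T]$. Let $s\ge S+M$ be the branching depth of two such zeros. Lemma~\ref{lem:branch}(i) gives $T-s\ge c_0(s-S)$, so $s\le T-c_0L/2\le T'-4$. By Lemma~\ref{lem:branch}(ii), each crowded arc thus contains the argument of a $T'$-sink of depth at least $S+M$.

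We can select a fixed positive proportion of the crowded arcs so that their mutual distances are at least $e^{D-S-M}$. The corresponding $T'$-sinks are pairwise branched. Since $T'-S(T')\le L+G$, estimate \eqref{eq:sinks} for $T'$ shows that there are at most $Ce^{S-G}(1+L+G)^\kappa$ crowded arcs. Each of them accounts for at most $2(1+L)^\kappa$ zeros with depths in $[S+M,T]$, and every other arc for at most one. This proves \eqref{eq:N2}.

Suppose now that $\e$ is regular, and let $\Gamma$ be the supremum in \eqref{eq:reg}. Then \eqref{eq:y} is oscillatory. Otherwise $S(T)$ would be bounded, and \eqref{eq:reg} would keep $p$ away from zero, which forces oscillation. Wherever $S(t)>0$, the implicit function theorem and the constancy of the Wronskian give
\[
S'(t)=\frac{y_t'(t)^2}{y_t'(S(t))^2} .
\]
For any real solution $y$ of \eqref{eq:y}, the function $y^2+(y')^2/p$ is non-decreasing, since its differential is $(y')^2\,d(1/p)$. Hence $S'(t)\ge p(t)/p(S(t))\ge1/\Gamma$. As $T'\ge T/2$, it follows that $G\ge c_0L/(4\Gamma)$ for all large $T$, and then \eqref{eq:N2} gives \eqref{eq:upperreg}. The remaining values of $T$ are covered by \eqref{eq:N1}. This completes the proof of the upper bounds.

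We record one more consequence of \eqref{eq:N2}, valid for every $\e$:
\begin{equation}\label{eq:N3}
N(T)\le C(1+\e(0))\,e^{T-\ell}\quad\text{if}\quad1\le\ell\le\frac T4\ \text{ and }\ p(T/2)\le\frac{\pi^2}{\ell^2}.
\end{equation}
Indeed, we may replace $p$ by $\max\{p,\pi^2/\ell^2\}$, which is constant on $[T/2,\infty)$. Then $S=T-\ell$, $L=\ell$ and $G=c_0\ell/4$.

\section{Proof of Theorem~\ref{thm:main}: the lower bound}\label{sec:lower}

We first construct a solution with one zero, whose coefficient is concentrated near one radius and leaves some room in \eqref{eq:bound}. That room will absorb the errors made when infinitely many such solutions are multiplied.

\subsection{A solution with one zero}

\begin{lemma}\label{lem:model}
There are absolute constants $a\ge1$ and $p_0>0$ with the following property. Suppose that $p\le p_0$, that $S<T$ are consecutive zeros of a non-trivial solution of \eqref{eq:y}, and that $h=e^{a-S}\le1/8$. Put
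\[
\beta(z)=h\,\frac{1-|z|^2}{|1-z|^2},\qquad\omega(z)=\frac1{|1-z|}\min\left\{1,\frac h{|1-z|}\right\}^4 .
\]
Then there is an analytic function $g$ in $\D$, whose only zero is a simple zero at $z_*=\tanh\frac T2$, such that $A_g=-g''/g$ is analytic and
\begin{align}
|A_g(z)|(1-|z|^2)^2&\le1+\e(|z|)-\tfrac14\min\{1,1/\beta(z)\},&&z\in\D,\label{eq:room}\\
|g'(z)/g(z)|&\le C\omega(z),&&\varrho(z,z_*)\ge1.\label{eq:logder}
\end{align}
\end{lemma}

\begin{proof}
Take $a=250$, and let $p_0\le1/(10a^2)$ be small. We use the variable $w=x+i\tau=\log\frac{1+z}{1-z}$, which ranges over the strip $|\tau|<\pi/2$.

\emph{Step 1: an analytic minorant of $p$.}
Let $\mu$ be the measure $-dp$ on $[S,T]$, plus the mass $p(T)$ at $T$. Its total mass is $p(S)\le p_0$. The function $p^*(x)=\mu((x,\infty))$ equals $p$ on $[S,T)$, vanishes on $[T,\infty)$, and satisfies $p^*\le p$ on $[0,\infty)$. Define
\[
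\chi(w)=\frac{1-e^{w+1}}{(1+e^{w+1})^2},\qquad
\widetilde p(w)=\int\chi(w-s)\,d\mu(s),\qquad
\psi(w)=\Big(1+\frac{e^{-w}}h\Big)^{-4}.
\]
In the strip, $|\chi|\le1$, the derivatives $\chi'$ and $\chi''$ are bounded, and $|\psi|\le\min\{1,he^x\}^4$. On the real axis, $\chi\le\mathbf 1_{(-\infty,-1)}$ and $|\chi(x)-\mathbf 1_{(-\infty,0)}(x)|\le9e^{-|x|}$. Hence
\begin{equation}\label{eq:ptilde}
p^*(x)-9\int e^{-|x-s|}\,d\mu(s)\le\widetilde p(x)\le p^*(x+1),\quad x\in\R .
\end{equation}
For $0\le\lambda\le1$, put
\[
Q_\lambda=(1+4\lambda\widetilde p\,)\,\psi,\qquad P_\lambda=\tfrac14(Q_\lambda-1).
\]
Then $|Q_\lambda|\le\frac98|\psi|$ and $|P_\lambda|\le\frac35$. Let $V_\lambda$ be the solution of $V''+P_\lambda V=0$ with $V(0)=1$ and $V'(0)=0$. It is real on the real axis.

\emph{Step 2: the choice of $\lambda$.}
Let $y$ be the solution of \eqref{eq:y} with $y(S)=0$ and $y'(S)=1$. For $S\le t\le T$,
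\[
1-y'(t)^2=\int_S^tp\,d(y^2)=p(t)y(t)^2+\int_S^ty^2\,(-dp).
\]
Hence $|y'|\le1$ on $[S,T]$, and $\int y^2\,d\mu\le1$. Moreover, $T-S\ge\pi/\sqrt{p_0}>a$, and $y'\ge1-p_0a^2/2\ge0.95$ on $[S,S+a]$.

Let $\phi$ be the continuous function which vanishes outside $[S-a,T]$, is linear on $[S-a,S+a]$, and equals $y$ on $[S+a,T]$. Integration by parts gives
\[
\int\big((\phi')^2-p^*\phi^2\big)\,dx\le\frac{y(S+a)^2}{2a}-y(S+a)y'(S+a)\le-0.4\,a=-100 .
\]
The function $\phi$ is $1$-Lipschitz, so
\[
\int\phi(x)^2e^{-|x-s|}\,dx\le4\phi(s)^2+8,\qquad\int\phi(x)^2e^{-(x-S+a)}\,dx\le2 .
\]
Also $\int\phi^2\,d\mu\le1+a^2p_0\le2$. On the real axis,
\[
P_1\ge\widetilde p-\tfrac12(1-\psi)\ge\widetilde p-2e^{-(x-S+a)} .
\]
Together with \eqref{eq:ptilde}, this yields $\int(p^*-P_1)\phi^2\,dx\le9(8+8p_0)+4\le85$. Therefore $\int((\phi')^2-P_1\phi^2)\,dx<0$. By Picone's identity, $V_1$ has a zero in $[S-a,T]\subset[0,T]$.

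On the other hand, $P_0\le0$ on $\R$, so $V_0\ge1$ there. Let $\lambda\in(0,1]$ be the least value for which $V_\lambda$ has a zero in $[0,T]$, and drop the index $\lambda$. By continuity, $V\ge0$ on $[0,T]$. As the zeros of $V$ are simple, its only zero in $[0,T]$ is $T$. Since $P\le0$ on $(-\infty,0]$ and on $[T,\infty)$, there are no other real zeros.

\emph{Step 3: behavior off the real axis.}
Let $0<\tau<\pi/2$, and let $m$ be the maximum of $|V|$ on the line segment from $x-i\tau$ to $x+i\tau$. The values of $|V|$ at the two endpoints agree. Comparing $V$ with its linear interpolant, we get
\[
m\le|V(x+i\tau)|+\frac{\tau^2}2\cdot\frac35\,m\le|V(x+i\tau)|+\frac34\,m .
\]
Thus $m\le4|V(x+i\tau)|$, and $V$ has no non-real zeros. On the same segment $|V'|\le m/\tau+2\tau m$, so $|V'/V|\le C/|\tau|$ in the strip.

If $|\Imag w_0|\le1$ and $|V(w_0)|\le|V'(w_0)|/20$, then Taylor's formula gives
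\[
\left|\frac{V(w)}{V'(w_0)}-(w-w_0)\right|<\frac1{10},\quad|w-w_0|=\frac1{10}.
\]
By Rouch\'e's theorem, $|w_0-T|<1/10$. We conclude that
\begin{equation}\label{eq:VV}
|V'(w)/V(w)|\le C,\quad|w-T|\ge1/10 .
\end{equation}

Define $g(z)=\sqrt{1-z^2}\,V(w)$. Its only zero is $z_*$, and
\[
A_g(z)=\frac{Q(w)}{(1-z^2)^2},\qquad u(z)=\frac{g'(z)}{g(z)}=\frac{2V'(w)/V(w)-z}{1-z^2}.
\]

\emph{Step 4: proof of \eqref{eq:room}.}
If $z$ has depth $t$, then
\[
|A_g(z)|(1-|z|^2)^2=|Q(w)|\cos^2\tau,\quad\cosh t=\frac{\cosh x}{\cos\tau},\quad\beta(z)=he^x\cos\tau .
\]
If $x\le0$ or $\cos\tau\le2/3$, then $|Q(w)|\cos^2\tau\le1/2$, and \eqref{eq:room} holds. In the remaining case $t\le x+1$, so \eqref{eq:ptilde} gives $4\lambda\widetilde p(x)\le4p(t)=\e(|z|)$. Since $\widetilde p$ is real on $\R$, Taylor's formula shows that
\[
|1+4\lambda\widetilde p(w)|\cos^2\tau\le\big(1+\e(|z|)+Cp_0\tau^2\big)\cos^2\tau\le1+\e(|z|),
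\]
provided that $p_0$ is small enough. Finally,
\[
|\psi(w)|\le\Big(1+\frac{\cos^2\tau}{\beta(z)}\Big)^{-1}\le1-\tfrac14\min\{1,1/\beta(z)\},
\]
and \eqref{eq:room} follows.

\emph{Step 5: proof of \eqref{eq:logder}.}
The condition $\varrho(z,z_*)\ge1$ implies $|w-T|\ge1/10$. If $|1-z|\le8h$, then $|1+z|\ge1$, and \eqref{eq:logder} follows from \eqref{eq:VV}.

Let $|1-z|>8h$. For $\xi$ on the radial segment from $0$ to $z$, put $\rho=|1-z|+|z-\xi|$. Since $|z-\xi|\le|1-\xi|$, we have $\rho\le3|1-\xi|$. The bound for $\psi$ gives
\[
|A_g(\xi)|\le\frac{5h^4}{|1-\xi|^6}\le\frac{(8h)^4}{\rho^6}.
\]
Now $u(0)=0$ and $u'=-A_g-u^2$. As long as $|u|\le(8h)^4\rho^{-5}$ along the segment, we have $|u'|\le2(8h)^4\rho^{-6}$, and integration gives $|u|\le\frac25(8h)^4\rho^{-5}$. By continuity, this estimate persists up to $\xi=z$.
\end{proof}

\subsection{Superposition}

Suppose that \eqref{eq:y} is oscillatory. We may replace $p$ by $\min\{p,p_0\}$. Indeed, either this leaves $S(T)$ unchanged for large $T$, or the new function is the constant $p_0$, for which $S(T)=T-\pi/\sqrt{p_0}$ when $T$ is large.

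Let $\zeta_1,\zeta_2,\dotsc$ be the roots of unity, and let $q_j$ be the order of $\zeta_j$. With a large absolute constant $R$, to be fixed below, put
\[
h_j=\frac1{Rq_j^2},\qquad S_j=a+\log\frac1{h_j}.
\]
Let $T_j$ be the next zero of a non-trivial solution of \eqref{eq:y} which vanishes at $S_j$. Apply Lemma~\ref{lem:model} to $S_j$ and $T_j$, and rotate the point $1$ to $\zeta_j$. This gives functions $g_j$, $\beta_j$ and $\omega_j$. Write
\[
u_j=g_j'/g_j,\quad A_j=-g_j''/g_j,\quad z_j=\zeta_j\tanh\tfrac{T_j}2,\quad\Delta_j=\{z:\varrho(z,z_j)<1\}.
\]
We abbreviate $\delta=1-|z|^2$ and $d_j=|\zeta_j-z|$, so that $\delta\le2d_j$ and $\beta_j=h_j\delta/d_j^2$.

The function $\log\beta_j$ is $1$-Lipschitz with respect to $\varrho$, and $\beta_j(z_j)=h_je^{T_j}\ge e^a$. Hence $\beta_j\ge1$ on $\Delta_j$. For $i\ne j$,
\[
4R\sqrt{h_ih_j}=\frac4{q_iq_j}\le|\zeta_i-\zeta_j|\le d_i+d_j\le\frac{4d_id_j}\delta .
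\]
This gives the following form of the disjointness of Ford circles:
\begin{equation}\label{eq:ford}
\beta_i(z)\beta_j(z)\le R^{-2},\quad z\in\D,\quad i\ne j .
\end{equation}

We claim that, for every $j$,
\begin{equation}\label{eq:sum}
\delta\sum_{i\ne j}\omega_i(z)\le C\sup_{i\ne j}\beta_i(z),\quad z\in\D .
\end{equation}
Let $B$ be the supremum, and put $x_i=d_i/h_i$ and $\nu_i=(\delta/(Bh_i))^{1/2}$. The inequality $\beta_i\le B$ means that $\nu_i\le x_i$. Hence
\[
\delta\omega_i=B\,\frac{\nu_i^2}{x_i}\min\{1,x_i^{-4}\}\le B\min\{\nu_i,\nu_i^{-1}\}\min\{1,x_i^{-2}\}.
\]
Group the indices according to $2^{-k-1}<h_i\le2^{-k}$. Within one group the points $\zeta_i$ are $2^{-k}$-separated, so the sum of $\min\{1,x_i^{-2}\}$ over the group is at most $C$. Moreover, $\nu_i\asymp2^{k/2}(\delta/B)^{1/2}$ in the group. Summation over $k$ proves \eqref{eq:sum}.

At $z=z_j$ we have $\delta\beta_j\ge h_j$. By \eqref{eq:ford} and \eqref{eq:sum}, $z_j\notin\Delta_i$ for $i\ne j$, and
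\begin{equation}\label{eq:atzero}
\sum_{i\ne j}\omega_i(z_j)\le\frac C{R^2h_j}.
\end{equation}

For the coefficient to be analytic, $f''$ must vanish at the zeros of $f$. As in earlier constructions of solutions with prescribed zeros \cite{G19,H}, we arrange this by an interpolating correction to $f'/f$. Put
\[
k_j(z)=\frac{h_j^4}{(h_j+1-\overline\zeta_jz)^5}.
\]
Then $|k_j|\le\min\{\omega_j,1/h_j\}$. Also $k_j(z_j)\ge1/(32h_j)$, because $1-|z_j|\le h_j$. Consider the system
\begin{equation}\label{eq:system}
c_j=-\frac1{k_j(z_j)}\sum_{i\ne j}\big(u_i(z_j)+c_ik_i(z_j)\big),\quad j=1,2,\dotsc .
\end{equation}
By \eqref{eq:logder} and \eqref{eq:atzero}, its right-hand side defines a contraction of $\ell^\infty$ when $R$ is large, and the fixed point satisfies $|c_j|\le CR^{-2}\le1$.

Since $\sum h_j^4<\infty$, the series $u=\sum_j(u_j+c_jk_j)$ defines a meromorphic function in $\D$. Its poles are the points $z_j$, and they are simple with residue one. Hence $f(z)=\exp\int_0^zu$ is analytic in $\D$, and its zeros are exactly the points $z_j$. By \eqref{eq:system}, the function $E_j=u-u_j$ vanishes at $z_j$. For every $j$,
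\begin{equation}\label{eq:A}
A=-\frac{f''}f=A_j-E_j'-E_j^2-2u_jE_j,
\end{equation}
and so $A$ is analytic in $\D$.

To verify \eqref{eq:bound}, fix $z_0\in\D$. Since $\beta_j(z_0)\to0$ as $j\to\infty$, we can choose $j$ for which $\beta_j(z_0)$ is largest. Put $m=\min\{1,1/\beta_j(z_0)\}$. By \eqref{eq:ford}, $\beta_i(z_0)\le m/R$ for all $i\ne j$. On the disc $\Omega=\{z:\varrho(z,z_0)<3\}$ we therefore have $\beta_i\le e^3m/R<1$, so $\Omega$ does not meet $\Delta_i$ for $i\ne j$. Moreover, $\delta|k_j|\le\min\{2,4/\beta_j\}\le Cm$ on $\Omega$. By \eqref{eq:logder} and \eqref{eq:sum},
\[
\delta|E_j|\le Cm/R\quad\text{on }\Omega .
\]
The values of $\delta$ on $\Omega$ are comparable to each other. Cauchy's estimate gives $\delta^2|E_j'|\le Cm/R$ at $z_0$. Outside $\Delta_j$ we have $\delta|u_j|\le C$, and so $\delta^2|u_jE_j|\le Cm/R$ on $\Omega\setminus\Delta_j$. If $z_0\in\Delta_j$, then $\overline\Delta_j\subset\Omega$, and the same bound holds at $z_0$ by the maximum principle, because $u_jE_j$ is analytic in $\Omega$. Now \eqref{eq:room} and \eqref{eq:A} yield
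\[
|A(z_0)|(1-|z_0|^2)^2\le1+\e(|z_0|)-\frac m4+\frac{Cm}R .
\]
This proves \eqref{eq:bound} once $R$ is fixed large enough.

It remains to count the zeros. If $q_j^2\le e^{S(T)-a}/R$, then $S_j\le S(T)$, and the Sturm separation theorem gives $T_j\le T$. For $x\ge1$, the number of roots of unity of order at most $x$ is comparable to $x^2$. Since $S(T)\to\infty$, we obtain $N(T)\ge e^{S(T)}/C$ for all large $T$. This is \eqref{eq:lower}, and Theorem~\ref{thm:main} is proved.

\section{Proof of Theorem~\ref{thm:acc}}

Suppose that \eqref{eq:real} is non-oscillatory, so that $S_\infty=\sup_TS(T)$ is finite. The estimate for $n(r,f)$ is then contained in \eqref{eq:upper}.

Let $X$ be the set of arguments of the zeros of depth at least $S_\infty+M$. Only finitely many zeros are left out. Put $\delta_k=\exp(-(1+c_0)^k)$. By Lemmas~\ref{lem:branch}(iv) and~\ref{lem:count}, with $T$ large, every finite subset of $X$ is covered by $Ce^{S_\infty}2^k$ arcs of length at most $\delta_k$. Hence a subset of $X$ whose points are more than $\delta_k$ apart has at most $Ce^{S_\infty}2^k$ elements. Taking a maximal such subset, we cover $\overline X$ by that many closed arcs of length $2\delta_k$. Since $2^k=(\log(1/\delta_k))^\kappa$, the first part follows.

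For the converse, take the solution constructed in Section~\ref{sec:lower}. Its zeros satisfy $|z_j|\to1$, and the points $z_j/|z_j|$ run through all roots of unity.

\section{Proof of Theorem~\ref{thm:blaschke}}

Condition \eqref{eq:test} is equivalent to
\begin{equation}\label{eq:testp}
\int_0^\infty e^{-\pi/\sqrt{p(t)}}\,dt<\infty,
\end{equation}
and the zeros of $f$ satisfy
\begin{equation}\label{eq:bsum}
\sum_n(1-|z_n|)=\int_0^1n(r,f)\,dr\asymp\int_0^\infty N(T)e^{-T}\,dT .
\end{equation}

Suppose that \eqref{eq:testp} holds. Then $p(t)\to0$. For all large $T$, we may apply \eqref{eq:N3} with $\ell=\min\{T/4,\pi/\sqrt{p(T/2)}\}$. This gives
\[
N(T)e^{-T}\le C(1+\e(0))\Big(e^{-T/4}+e^{-\pi/\sqrt{p(T/2)}}\Big).
\]
Hence \eqref{eq:bsum} is bounded by a constant depending only on $\e$.

If $W$ satisfies \eqref{eq:schw}, then it is a quotient of two solutions of \eqref{eq:de} with $A=\mathcal S_W/2$. The preimage under $W$ of any point of the sphere is the zero set of a non-trivial solution. Averaging the uniform bound for \eqref{eq:bsum} over the sphere, we obtain
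\[
\int_0^1\int_{|z|<r}\frac{|W'(z)|^2}{(1+|W(z)|^2)^2}\,dm(z)\,dr<\infty .
\]
Thus the Ahlfors--Shimizu characteristic of $W$ is bounded. It follows that $W$ is a quotient of bounded analytic functions, and has non-tangential limits almost everywhere.

Suppose now that \eqref{eq:testp} fails. It also fails for $\min\{p,p_0\}$, so we may assume that $p\le p_0$. By \eqref{eq:psmall}, $S(T)-T\ge-\pi/\sqrt{p(T)}$, and therefore
\[
\int_0^\infty e^{S(T)-T}\,dT=\infty .
\]
In particular, $S(T)$ is unbounded and \eqref{eq:y} is oscillatory. Let $A$ and $f$ be as in Section~\ref{sec:lower}. By \eqref{eq:lower} and \eqref{eq:bsum}, the zeros $z_j$ of $f$ violate the Blaschke condition.

The number $T_j$ depends only on $q_j$, so we may write $\Psi(q_j)=e^{-T_j}$. There are at most $q$ roots of unity of order $q$, and hence $\sum_qq\Psi(q)=\infty$. Since $p$ is non-increasing, the Sturm comparison theorem shows that $T_j-S_j$ is a non-decreasing function of $q_j$. Thus $q_j^2\Psi(q_j)=R^{-1}e^{-a}e^{S_j-T_j}$ is a non-increasing function of $q_j$.

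Khinchin's theorem \cite[Theorem~32]{K} states that, if $q^2\Psi(q)$ is non-increasing and $\sum q\Psi(q)=\infty$, then for almost every real $x$ the inequality $|x-k/q|<\Psi(q)$ has infinitely many solutions in integers $k$ and $q\ge1$. As $\Psi$ is decreasing, the inequality survives reduction of $k/q$ to lowest terms. For irrational $x$, infinitely many reduced fractions arise in this way. Hence almost every $\zeta\in\partial\D$ satisfies
\[
|\zeta-\zeta_j|\le2\pi e^{-T_j}\le2\pi(1-|z_j|)
\]
for infinitely many $j$. Each such $\zeta$ is a non-tangential limit point of the zeros of $f$.

Let $W=f/f_2$, where $f_2$ is a solution linearly independent of $f$. Then $W$ satisfies \eqref{eq:schw} and vanishes at every $z_j$. So $W$ has non-tangential limit zero at almost every point where it has a non-tangential limit at all. By Privalov's uniqueness theorem \cite[Chapter~8]{CL}, a meromorphic function in $\D$ with non-tangential limit zero on a set of positive measure vanishes identically. Therefore $W$ has non-tangential limits almost nowhere.

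\section{Proof of Corollary~\ref{cor:density}}

Take $\e\equiv K-1$ and $\ell=2\pi/\sqrt{K-1}$, so that $S(T)=T-\ell$ for $T\ge\ell$. For each $a\in\D$, the function $(f\circ\varphi_a)(\varphi_a')^{-1/2}$ solves an equation whose coefficient satisfies the same bound as $A$. Its zeros are the points $\varphi_a(z_n)$. Let $N_a(T)$ count those of depth at most $T$. By \eqref{eq:N3}, $N_a(T)\le Ce^{T-\ell}$ for $T\ge4\ell$. With $r=\tanh\frac T2$,
\[
\sum_{1/2<|\varphi_a(z_n)|<r}\log\frac1{|\varphi_a(z_n)|}\asymp\int_{(\log3,\,T)}e^{-t}\,dN_a(t)=\int_0^TN_a(t)e^{-t}\,dt+O(1),
\]
where the error term is bounded in terms of $K$ alone. Since $T\sim\log\frac1{1-r}$, we obtain $D^+(K)\le Ce^{-\ell}$. The same formula with $a=0$, applied to the solution in \eqref{eq:lower}, gives $D^+(K)\ge e^{-\ell}/C$.

\end{document}
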